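\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\R}{\mathbb{R}}

\begin{document}

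\title{\bf Identifiability of Random Walk Models for Spatial Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random walk with generator $\Q$, driven by spatial white noise, defines an intrinsic simultaneous autoregressive model with precision matrix $\Q\Q'$. Hanks (2015) states that $\Q\Q'$ determines $\Q$ unless the walk follows a one-way loop. I show that this statement is false, and give a replacement. The rates into a node are determined whenever the node lies outside certain subgraphs, which can be found in polynomial time. In particular, every walk on a tree is identifiable, and loops are the only exceptions among cactus graphs. I also show that no efficient exact criterion exists unless $\mathrm{P}=\mathrm{NP}$. Deciding whether a generator is identifiable is $\forall\R$-complete, and deciding whether all generators on a given graph are identifiable is coNP-hard. The results are applied to stream networks and to areal data on lattices.
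\end{abstract}

\section{Introduction}

Spatial data often record a single state of a process in which something moves through space. \citet{Hanks2015,Hanks2017} used this observation to construct areal covariance models. A population of random walkers with generator $\Q$ is subjected to random sources and sinks, and its equilibrium is a simultaneous autoregressive (SAR) field with precision matrix $\Q\Q'$. The parameters of the field are movement rates, which may differ between the two directions of an edge. Their scientific interpretation depends on whether they can be recovered from $\Q\Q'$.

Theorem 3.1 of \citet{Hanks2015} asserts that they can. It states that if $\Q$ and $\W$ are irreducible generators, and some row of $\Q$ has two or more nonzero off-diagonal entries, then $\Q\Q'=\W\W'$ implies $\Q=\W$. The one-way loop would then be the only unidentifiable topology. (All references to this work are to the 2015 preprint; I have not compared its statement with the journal version.) Three nodes suffice for a counterexample, so the question of which walks are identifiable has to be taken up again.

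The closest other work is that of \citet{VerHoef2018}, who use Givens rotations to show that a general SAR model, without the constraints of a generator, is never determined by its covariance. Sign constraints can remove such rotations. This is the theme of work on unique nonnegative and completely positive factorizations \citep[e.g.,][]{Krone2021}. Identifiability has also been studied for structural equation models with equal error variances \citep{Drton2023} and for diffusions driven by noise that varies in time \citep{Dettling2023}. \citet{Zubia2026} prove $\forall\R$-completeness and coNP-hardness results for the identifiability of hidden Markov models. I know of no earlier correction of the theorem of Hanks.

I give a criterion that depends only on the graph of the walk and holds for all values of the rates. It is exact on several classes of graphs. I then prove that no efficiently checkable criterion can be exact on all graphs, unless $\mathrm{P}=\mathrm{NP}$. Section 2 describes the model and the counterexamples. Section 3 states the main results, first for arbitrary competing generators and then for a known neighborhood graph. Sections 4 and 5 apply them to stream networks and lattices, and Section 6 discusses what remains open. The longer proofs are in the appendices.

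\section{Random Walks With the Same Spatial Precision}

Let $\alpha_{ij}\geq0$ be the rate of movement from node $i$ to node $j$, for distinct $i,j\in V=\{1,\ldots,M\}$. With the sign convention of \citet{Hanks2015}, the \emph{generator} $\Q$ has off-diagonal entries $-\alpha_{ij}$ and satisfies $\Q\one=\zero$. Its graph $G$ has an edge $i\to j$ when $\alpha_{ij}>0$. I assume that $\Q$ is irreducible, so that $G$ is strongly connected and the null space of $\Q$ is spanned by $\one$. The spatial field $\bpi$ solves
\begin{equation}\label{eq:model}
\Q'\bpi=\boldsymbol\gamma,\qquad \one'\bpi=0,
\end{equation}
where $\boldsymbol\gamma\sim N(\zero,\sigma^2\I)$ is conditioned to sum to zero. Its density on the hyperplane $\one^\perp$ is proportional to $\exp\{-\bpi'\Q\Q'\bpi/2\sigma^2\}$. Only $\Q/\sigma$ matters, so $\sigma$ is held fixed.

Call $\Q$ \emph{identifiable} if no other generator $\W$ on $V$ satisfies $\W\W'=\Q\Q'$. Call $G$ identifiable if every generator with graph $G$ is identifiable. A graph is \emph{two-way} if the reverse of each edge is also an edge. Undirected notions, such as distance, cycle and tree, refer to the simple graph obtained by ignoring directions. A \emph{cut node} is a node whose removal disconnects this graph.

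The first step is the one taken by Hanks.

\begin{lemma}\label{lem:rot}
A matrix $\W$ with $\W\one=\zero$ satisfies $\W\W'=\Q\Q'$ if and only if $\W=\Q\U$ for an orthogonal matrix $\U$ with $\U\one=\one$. The matrix $\U$ is unique.
\end{lemma}

Indeed, the rows of $\Q$ span $\one^\perp$. If the rows of $\W$ lie in $\one^\perp$ and have the same inner products, then exactly one isometry of $\one^\perp$ carries the former to the latter, and it extends to $\R^M$ by fixing $\one$. The converse is immediate. Note that the columns of $\U$ also sum to one.

The argument in Appendix B of \citet{Hanks2015} goes on to claim that a unit vector whose entries sum to one is a canonical vector. The vector $(2/3,2/3,-1/3)$ shows that this is not so. The conclusion fails as well. The generators
\[
\Q=\begin{pmatrix}3&-2&-1\\-1&3&-2\\-2&-1&3\end{pmatrix}
\quad\text{and}\quad \W=\Q'
\]
satisfy all hypotheses of the theorem, and $\Q\Q'=\W\W'=21\I-7\one\one'$. Such failures are not confined to special rates or to dense graphs.

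\begin{proposition}\label{prop:ham}
Suppose $M\geq3$ and $G$ contains a directed cycle through all nodes. Then there is a nonempty open set of rates on $G$ for which the generators $\W$ with $\W\W'=\Q\Q'$ contain a manifold of dimension $(M-1)(M-2)/2$.
\end{proposition}

To prove this, let $\mathbf{C}$ be the permutation matrix of the cycle, and put $\Q_0=\I-\mathbf{C}$ and $\mathbf{P}=(\mathbf{C}+\mathbf{C}')/2$. Then $\Q_0\Q_0'=2(\I-\mathbf{P})$. On $[-1,1]$ we have $\sqrt{1-x}=1-\sum_{k\geq1}c_kx^k$, with $c_k>0$ and $\sum_kc_k=1$. The symmetric matrix
\[
\W_0=\sqrt2\Big(\I-\sum_{k\geq1}c_k\mathbf{P}^k\Big)
\]
therefore has zero row sums, strictly negative off-diagonal entries, and square $\Q_0\Q_0'$. By Lemma \ref{lem:rot}, $\W_0=\Q_0\U_0$. For all generators $\Q$ near $\Q_0$, and all orthogonal $\U$ near $\U_0$ that fix $\one$, the matrix $\Q\U$ is still a generator. These $\U$ form a manifold of the stated dimension and give distinct matrices $\Q\U$. Finally, there are generators with graph $G$ arbitrarily near $\Q_0$.

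\section{Identifiability and Graph Topology}

\subsection{Cut Nodes and Cores}

The rotation $\U$ can be confined to small parts of the graph. Begin with the partition of $V$ that has a single cell. Apply the following moves to cells $T$ with at least two nodes, for as long as any move is possible.
\begin{enumerate}
\item If $T$ is the disjoint union of nonempty sets $A$ and $B$, and there is no edge from $A$ to $B$, split $T$ into $A$ and $B$.
\item If the subgraph on $T$ is strongly connected and has a cut node $v$, split $\{v\}$ from $T$.
\item If some node outside $T$ has an edge to exactly one node $s$ of $T$, split $\{s\}$ from $T$.
\item If $T$ has two nodes, split it.
\end{enumerate}
The process stops after at most $M-1$ moves, and so takes polynomial time. Appendix A shows that the final partition does not depend on the order of the moves. Call its cells with more than one node the \emph{cores} of $G$. The third move resembles the zero forcing rule of \citet{AIM2008}.

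\begin{theorem}\label{thm:core}
Let $\Q$ be an irreducible generator with graph $G$, and let $\W$ be any generator with $\W\W'=\Q\Q'$. Then $\W=\Q\U$, where $\U$ is block diagonal with one block for each core, and is the identity outside the cores. Hence $\W$ and $\Q$ have the same $j$-th column for every node $j$ outside the cores. If there are no cores, then $\W=\Q$.
\end{theorem}

Appendix A contains the proof. Nothing is assumed about the graph of $\W$, or about its distance from $\Q$. When there are no cores, $\Q\Q'$ thus determines the graph along with the rates.

The theorem gives complete answers on two familiar classes. A \emph{cactus} is a connected graph in which each edge lies on at most one cycle. A \emph{block graph} is a connected graph whose blocks (maximal connected subgraphs without a cut node of their own) are complete.

\begin{corollary}\label{cor}
Let $G$ be strongly connected.
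\begin{enumerate}
\item[(a)] If every directed cycle of length at least three passes through a cut node of $G$, then $G$ is identifiable. In particular, every tree is identifiable.
\item[(b)] A cactus $G$ is identifiable if and only if it is not a single cycle.
\item[(c)] A generator on a two-way block graph is identifiable if and only if every block contains at most two nodes that are not cut nodes of $G$.
\end{enumerate}
\end{corollary}

Part (c) holds for each choice of rates separately. The corollary is also proved in Appendix A.

\subsection{Known Neighborhood Graphs}

In many applications the neighborhood graph is specified in advance, and only generators on that graph compete with $\Q$. Loops are then the only exceptions in a further class of graphs.

\begin{theorem}\label{thm:known}
Let $G$ be a connected two-way graph with no cycles of length three or four. If $G$ is not a single cycle, $\Q$ has graph $G$, and $\W$ is a generator whose edges lie in $G$, then $\W\W'=\Q\Q'$ implies $\W=\Q$. The conclusion fails for some $\Q$ if $G$ is a single cycle.
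\end{theorem}

There is one more issue for inference. Because $\bpi$ sums to zero, its distribution determines the quadratic form $\Q\Q'$ only on $\one^\perp$. On a two-way path with three nodes, for example, there are four rates but only three covariance parameters. No information is lost on graphs of moderate diameter.

\begin{proposition}\label{prop:law}
Let $\Q$ and $\W$ be irreducible generators whose edges lie in a common graph on $V$ of diameter at least six. They give the same distribution for $\bpi$ in \eqref{eq:model} if and only if $\Q\Q'=\W\W'$.
\end{proposition}

Both results are proved in Appendix B.

\subsection{The General Problem}

One would like to complete these results with a list of the exceptional topologies, or at least with a practical test for them. The next theorem shows that an efficient test cannot be expected. Recall that $\exists\R$ is the class of problems that reduce in polynomial time to the solvability of polynomial equations and inequalities over the reals. Their complements form the class $\forall\R$, which contains coNP.

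\begin{theorem}\label{thm:hard}
\leavevmode
\begin{enumerate}
\item[(a)] Deciding whether a given irreducible generator with rational entries is identifiable is $\forall\R$-complete.
\item[(b)] Deciding whether a given strongly connected graph is identifiable is coNP-hard.
\end{enumerate}
Both hardness statements hold for two-way chordal graphs. They remain true if $\W$ is required to have the same graph as $\Q$. Under that requirement, they also remain true if equality of $\Q\Q'$ and $\W\W'$ is replaced by equality of the distributions of $\bpi$.
\end{theorem}

Appendix C gives the two reductions. By part (b), unless $\mathrm{P}=\mathrm{NP}$, no condition on the graph that can be checked in polynomial time is both necessary and sufficient. Part (a) determines the complexity exactly when the rates are also given. Both reductions rely on Theorem \ref{thm:core}.

\section{Example 1: Stream Networks}

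\citet{Hanks2015} models genetic variation in trout at 173 locations on a stream network. The graph is a two-way tree in which each node has at most three neighbors. By Corollary \ref{cor}(a), $\Q\Q'$ determines every upstream and downstream rate, even if competing models allow jumps between distant locations. By part (b), the same holds if the stream has side channels whose loops share no edge.

A tree with degrees at most three and diameter at most five has at most $2(1+2+4)=14$ nodes. Proposition \ref{prop:law} therefore applies to this network. Among walks on the known stream network, the distribution of the latent field $\bpi$ determines all $2(M-1)$ rates. In the trout analysis these rates have the form
\[
\alpha_{ij}=d_{ij}^{-1}\exp\{\beta_0+\beta_1u_{ij}+\beta_2v_{ij}\},
\]
where $d_{ij}$ is a known distance, $u_{ij}$ indicates downstream movement, and $v_{ij}$ indicates a seasonal blockage. The three coefficients are determined as soon as there is one blocked edge and one unblocked edge. Thus the latent field in that analysis is identifiable, although the theorem originally given for it is incorrect.

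\section{Example 2: Areal Data on Lattices}

Areal neighborhood graphs usually have few cut nodes, and they behave differently. Consider a rectangular lattice with at least two rows, at least two columns, and an even number of cells, where cells sharing a side are neighbors. This graph has a cycle through all nodes. By Proposition \ref{prop:ham}, there is an open set of rates for which infinitely many generators give the same spatial model.

Fixing the neighborhood graph can restore identifiability. If a region is tiled by cells of the regular triangular tiling, its neighborhood graph has no cycles shorter than six. Theorem \ref{thm:known} then applies whenever this graph is connected and is not a single ring.

Cycles of length four cannot be allowed in that theorem. Let $\mathbf{L}$ be the generator with unit rates on the two-way complete bipartite graph with parts $\{1,2\}$ and $\{3,4,5\}$. Put $\xx=\e_3-\e_4$, $\yy=\e_1-\e_2$ and $\mathbf{K}=(\xx\yy'-\yy\xx')/4$, where $\e_i$ is the $i$-th canonical vector. Since $\mathbf{L}\xx=2\xx$ and $\mathbf{L}\yy=3\yy$, the matrices
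\[
\mathbf{L}(\I\pm\mathbf{K})=\mathbf{L}\pm(2\xx\yy'-3\yy\xx')/4
\]
are distinct generators with the same graph as $\mathbf{L}$. Both give the precision matrix $\mathbf{L}(\I-\mathbf{K}^2)\mathbf{L}$.

\section{Discussion}

Whether a spatial covariance determines the underlying movement rates depends on the graph. Bottlenecks help, because the rates into a cut node are always determined, and this constrains the rates around it. On stream networks these constraints determine the whole generator. On lattices they may determine nothing, and an interpretation of fitted rates then needs a separate argument based on the known graph or on a parametric model.

The absence of cores is sufficient for identifiability but is not necessary. For instance, the identifiable graphs constructed in Appendix C have a core. Three questions are not settled here. The graph problem in Theorem \ref{thm:hard}(b) lies in $\forall\R$, but I have shown only that it is coNP-hard. The graphs in the reductions are not planar, so an efficient criterion may still exist for maps. Finally, I have not determined whether almost all rates on a known rectangular lattice are identifiable.

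\appendix

\section*{Appendix A: Proofs of Theorem \ref{thm:core} and Corollary \ref{cor}}

Write $\W=\Q\U$ as in Lemma \ref{lem:rot}, and let $\one_A$ be the indicator vector of a set $A$. Norms without a subscript are Euclidean.

\paragraph{A maximum principle.}
Let $A$ be a nonempty proper subset of $V$. By irreducibility, the submatrix $\Q_{AA}$ has a nonnegative inverse. The matrix $\mathbf{H}=-\Q_{AA}^{-1}\Q_{AA^c}$ is stochastic, and $H_{ik}$ is the probability that the walk started at $i$ first leaves $A$ by jumping to $k$. For $j\notin A$, the entries $W_{ij}$ with $i\in A$ are nonpositive. Multiplying them by $\Q_{AA}^{-1}$ gives
\begin{equation}\label{eq:exit}
U_{ij}\leq\sum_{k\notin A}H_{ik}U_{kj}\qquad(i\in A,\ j\notin A).
\end{equation}
The case $A=V\setminus\{j\}$ gives
\begin{equation}\label{eq:max}
U_{ij}\leq U_{jj}\qquad\text{for all }i,j.
\end{equation}
In particular, the only permutation matrix that can occur as $\U$ is $\I$.

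Say that $\U$ \emph{respects} a partition if $U_{ij}=0$ whenever $i$ and $j$ lie in different cells. Each diagonal block $\U_T$ is then orthogonal, with row and column sums equal to one. I show that if $\U$ respects a partition, it still does so after any move. This proves the theorem.

\paragraph{Move 1.}
Let $i\in A$ and $j\in B$. The walk can leave $A$ only for a node $k\notin T$, and $U_{kj}=0$ for such $k$. So $U_{ij}\leq0$ by \eqref{eq:exit}. Since rows sum to one, $\one_A'\U\one_A\geq|A|$, with equality only if all these entries vanish. Orthogonality gives $\one_A'\U\one_A\leq|A|$. Thus $\U_T$ is block triangular, and a block triangular orthogonal matrix is block diagonal.

\paragraph{Move 2.}
Write $T$ as a disjoint union $A\cup\{v\}\cup B$, where $A$ and $B$ are nonempty and no edge joins them. Put $a=|A|$ and $b=|B|$, and work in $\R^T$. Let $\uu$ be row $v$ of $\U_T$, and let $\uu_A$ and $\uu_B$ be the averages of the rows indexed by $A$ and by $B$. These three vectors are orthogonal, and the entries of each sum to one. Their squared norms are $1$, $1/a$ and $1/b$.

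Let $\rho=a^{-1}\sum_{i\in A}H_{iv}$, with $\mathbf{H}$ defined from $A$. Some node of $A$ has an edge to $v$, so $0<\rho\leq1$. The walk leaves $A$ either for $v$ or for a node outside $T$. Averaging \eqref{eq:exit} over $i\in A$ therefore shows that
\[
\pp=\rho\uu-\uu_A
\]
is nonnegative outside $A$. Its entries sum to $\rho-1$, and $\|\pp\|^2=\rho^2+1/a$. Write $\pp=\pp^+-\pp^-$ for its positive and negative parts, so that $\pp^-$ is supported on $A$.

Suppose that $\|\pp^+\|\geq\rho$. Then
\[
\|\pp^-\|_1=\|\pp^+\|_1+1-\rho\geq\|\pp^+\|+1-\rho\geq1,
\qquad
\|\pp^-\|^2\geq\|\pp^-\|_1^2/a\geq1/a .
\]
Since $\|\pp^+\|^2+\|\pp^-\|^2=\rho^2+1/a$, all these inequalities are equalities. Hence $\|\pp^+\|_1=\|\pp^+\|=\rho$ and $\pp^-=\one_A/a$. We conclude that
\begin{equation}\label{eq:key}
\|\pp^+\|\leq\rho,\quad\text{with equality only if }\pp=\rho\e_k-\one_A/a\text{ for some }k\notin A .
\end{equation}
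The same argument applies to $B$, with a number $\tau\in(0,1]$ and the vector $\qq=\tau\uu-\uu_B$. The supports of $\pp^-$ and $\qq^-$ are disjoint, so
\[
\rho\tau=\pp\cdot\qq\leq\pp^+\cdot\qq^+\leq\|\pp^+\|\,\|\qq^+\|\leq\rho\tau .
\]
Equality therefore holds in \eqref{eq:key} for both vectors, and with the same node $k$. This node lies in neither $A$ nor $B$, so $k=v$. The column sums give $\uu+a\uu_A+b\uu_B=\one_T$, and hence
\[
(1+a\rho+b\tau)\uu=a\pp+b\qq+\one_T=(1+a\rho+b\tau)\e_v .
\]
So $U_{vv}=1$, and the rest of row $v$ and column $v$ is zero.

\paragraph{Move 3.}
Let $i\notin T$ have $s$ as its only out-neighbor in $T$. For $j\in T$ we have $0\geq W_{ij}=-\alpha_{is}U_{sj}$. Row $s$ of $\U_T$ is thus nonnegative, with sum one and norm one, so it equals $\e_k$ for some $k$. By \eqref{eq:max}, $U_{kk}\geq U_{sk}=1$. Column $k$ has norm one, so $k=s$.

\paragraph{Move 4.}
An orthogonal $2\times2$ matrix with unit row sums is a permutation matrix. By \eqref{eq:max} it is the identity.

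\paragraph{The order of the moves.}
Let $\mathcal{P}$ be a partition to which no move applies. Its cells are strongly connected. Suppose $\mathcal{P}$ refines another partition, and apply a move to a cell $T$ of the latter. I claim that $\mathcal{P}$ refines the result.

For move 1, a strongly connected subset of $T$ lies in $A$ or in $B$. For moves 3 and 4, a cell of $\mathcal{P}$ divided by the move would admit that move itself. For move 2, suppose the cell $C\in\mathcal{P}$ containing $v$ has more than one node. If $C$ meets both $A$ and $B$, then move 2 applies to $C$. If it misses $A$, say, then some node of $A$ has $v$ as its only out-neighbor in $C$, and move 3 applies to $C$. Both cases are impossible, which proves the claim. Any two final partitions therefore refine each other and are equal.

\paragraph{Proof of Corollary \ref{cor}.}
A core is strongly connected, has at least three nodes, and has no cut node of its own. Any such graph contains a directed cycle of length at least three. Otherwise, since every edge lies on a directed cycle, all edges would be two-way, and any undirected cycle would give a contradiction. A core contains no cut node of $G$, since that node can be split off by the first move made. Part (a) follows.

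In a cactus that is not a single cycle, every cycle contains a cut node, so (a) applies. If $G$ is a single cycle, the preceding observation gives a directed cycle through all nodes, and Proposition \ref{prop:ham} applies. This proves (b).

A core lies within one block, so the condition in (c) excludes cores. Conversely, suppose a complete block contains three nodes $i,j,k$ that are not cut nodes. These nodes are mutually adjacent, and every other node has edges to all three or to none. Let $\U$ be a small rotation of these three coordinates about the axis $\e_i+\e_j+\e_k$. Then $\Q\U$ is a generator different from $\Q$.

\section*{Appendix B: Proofs of Theorem \ref{thm:known} and Proposition \ref{prop:law}}

\paragraph{Proof of Theorem \ref{thm:known}.}
Let $k$ have at least three neighbors. Any two of them, $i$ and $j$, are nonadjacent and have no other common neighbor. Thus $(\Q\Q')_{ij}=\alpha_{ik}\alpha_{jk}>0$, and the same formula holds for the rates of $\W$. Three or more nonnegative numbers with positive pairwise products are determined by those products. So $\Q$ and $\W$ agree in column $k$ off the diagonal. The stationary distribution $\boldsymbol\nu>\zero$ of $\Q$ satisfies $\boldsymbol\nu'\W=\boldsymbol\nu'\Q\U=\zero'$, so the diagonal entries agree as well.

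It follows that $\Q(\U\e_k-\e_k)=\zero$. The vector $\U\e_k-\e_k$ is then constant and sums to zero, so $\U\e_k=\e_k$. Hence $\U$ respects the partition in which each node of degree at least three is a cell and the remaining nodes form one cell. Apply the moves to this partition. A final cell with more than one node would contain a cycle of nodes having degree two in $G$, and that cycle would be all of $G$. So $\U=\I$.

If $G$ is a single cycle, take all clockwise rates equal to two and all counterclockwise rates equal to one. Then $\Q$ is circulant, so $\W=\Q'\neq\Q$ satisfies $\W\W'=\Q\Q'$.

\paragraph{Proof of Proposition \ref{prop:law}.}
The distributions agree if and only if the quadratic form $\W\W'-\Q\Q'$ vanishes on $\one^\perp$. This means that
\[
\W\W'-\Q\Q'=\one\cc'+\cc\one'
\]
for some vector $\cc$. If $i$ and $j$ are at distance at least three in the common graph, then rows $i$ and $j$ of either generator have disjoint supports. Thus $c_i+c_j=0$. Take nodes $u$ and $w$ at distance six, and the midpoint $v$ of a shortest path between them. The three equations for these nodes give $c_u=c_v=c_w=0$. Every node is at distance at least three from $u$ or from $w$, so $\cc=\zero$.

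\section*{Appendix C: Proof of Theorem \ref{thm:hard}}

I use two known hardness results.
\begin{enumerate}
\item It is $\exists\R$-complete to decide whether integer polynomials of degree at most two have a common zero in the unit ball \citep{Schaefer2013}. Homogenize the polynomials with a variable $x_0$, and add the equation $x_0^2=\|\xx\|^2+w^2$. This shows that it is $\exists\R$-hard to decide whether given integer quadratic forms have a common nonzero real zero.
\item Given a matrix with entries in $\{-1,0,1\}$, it is NP-complete to decide whether some real matrix with that sign pattern has linearly dependent columns \citep{Klee1984}.
\end{enumerate}
The existence of a generator $\W\neq\Q$ with $\W\W'=\Q\Q'$ is an existential polynomial statement. So the problem in (a) lies in $\forall\R$, and only hardness remains to be proved.

\subsection*{A common construction}

Let $S$ be a set of $n$ nodes. Take a list of at least two nonzero, nonnegative row vectors $\bb\in\R^S$ whose supports cover $S$. Join all pairs of nodes in $S$. For each listed $\bb$, add a \emph{probe} node joined to the support of $\bb$, and attach a path of two further nodes to the probe. All edges are two-way. The rates from a probe into $S$ are the entries of its vector $\bb$, and the other rates are any positive numbers. The graph is chordal and has diameter at least six.

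The probes and the middle nodes of the paths are cut nodes, so all cores lie in $S$. By Theorem \ref{thm:core}, the generators with $\W\W'=\Q\Q'$ are exactly the matrices $\W=\Q\,\mathrm{diag}(\U,\I)$, where $\U$ now denotes an $n\times n$ orthogonal matrix such that
\begin{equation}\label{eq:probe}
\U\one=\one,\qquad \bb\U\geq\zero\ \text{ for each listed }\bb,\qquad (\Q_{SS}\U)_{ij}\leq0\ \text{ for }i\neq j .
\end{equation}
The last inequalities hold strictly for all $\U$ near $\I$. If, in addition, each $\bb\U$ has the same support as $\bb$, then $\W$ has the same graph as $\Q$.

In each reduction below, an unidentifiable instance has a witness $\W$ with the same graph as $\Q$. Together with Proposition \ref{prop:law}, this proves the final assertions of the theorem.

\subsection*{Proof of part (a)}

\paragraph{Linear constraints on an orthogonal matrix.}
Let $m\geq2$, and let $L_1,\ldots,L_m$ be rational subspaces of $\R^m$ with $\e_l\in L_l$. Divide a set $S$ of $n=2m$ nodes into pairs $P_1,\ldots,P_m$. Let $\hh_k$ and $\gv_k$ be the row vectors equal to $(1,1)$ and $(1,-1)$ on $P_k$, and zero elsewhere. For each $l$, choose a rational basis of $L_l^\perp$ consisting of row vectors $\yy$ with $\|\yy\|<1$. Each such vector has $y_l=0$. The list consists of $\hh_1,\ldots,\hh_m$ and all the vectors
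\[
\bb^{l,\yy}=\sum_{k\neq l}(\hh_k+y_k\gv_k).
\]
Give each node of $S$ a total rate $9n$ to its probes, divided equally among them. Set all rates not yet specified equal to one. Then $\Q_{SS}=10n\I-\one\one'$.

Suppose $\U$ satisfies \eqref{eq:probe}. Its off-diagonal entries are at most $1/(10n)$. Rows have sum one and norm one, so $U_{ii}>0.9$ and $|U_{ij}|<0.44$ for $i\neq j$. Thus $\hh_k\U$ is positive on $P_k$. The vectors $\hh_k\U$ are nonnegative and orthogonal, so their supports are disjoint and must be the pairs $P_k$. Each has sum two and squared norm two, which gives $\hh_k\U=\hh_k$. Consequently
\[
\gv_k\U=\sum_lO_{kl}\gv_l
\]
for an $m\times m$ orthogonal matrix $\OO$. Its diagonal entries $O_{kk}=\gv_k\U\gv_k'/2$ are positive.

For any $\U$ of this form,
\[
\bb^{l,\yy}\U=\sum_{k\neq l}\hh_k+\sum_k(\yy\OO)_k\gv_k .
\]
Since $\|\yy\OO\|<1$, this vector is nonnegative if and only if $(\yy\OO)_l=0$. In that case it has the same support as $\bb^{l,\yy}$. We have shown that every $\W\neq\Q$ gives a matrix satisfying
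\begin{equation}\label{eq:O}
\OO\neq\I\text{ is orthogonal},\qquad O_{ll}>0\ \text{ and }\ \OO\e_l\in L_l\ \text{ for all }l .
\end{equation}
Conversely, every solution of \eqref{eq:O} sufficiently near $\I$ gives a generator $\W\neq\Q$ with the same graph as $\Q$.

\paragraph{Encoding quadratic forms.}
Let $\mathbf{A}_1,\ldots,\mathbf{A}_s$ be integer $d\times d$ matrices. Put $\mathbf{B}_{0t}=\mathbf{A}_t$, and $\mathbf{B}_{rt}=\zero$ for $1\leq r<t\leq s$. Index $\R^m$ by \emph{main} coordinates $v_1,\ldots,v_d,a_0,\ldots,a_s$, followed in any order by \emph{auxiliary} coordinates
\[
w_{ij}\quad(1\leq i<j\leq d),\qquad w_{rti}\quad(0\leq r<t\leq s,\ 1\leq i\leq d).
\]
For parameters $x_i\in\R$ and $\bxi^r\in\R^d$, define
\begin{align*}
\cc_{v_i}&=\e_{v_i}+x_i\Big(\sum_{r=0}^s\e_{a_r}+\sum_{j>i}\e_{w_{ij}}-(s+1)\sum_{j<i}\e_{w_{ji}}\Big),\\
\cc_{a_r}&=\e_{a_r}+\sum_{i=1}^d\Big(-\xi^r_i\e_{v_i}+\sum_{t>r}\xi^r_i\e_{w_{rti}}+\sum_{t<r}\big[(\mathbf{B}_{tr}-\I)\bxi^r\big]_i\e_{w_{tri}}\Big).
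\end{align*}
For $i<j$ and $r<t$, direct calculation gives
\[
\cc_{v_i}\cdot\cc_{v_j}=0,\qquad
\cc_{a_r}\cdot\cc_{a_t}=(\bxi^r)'\mathbf{B}_{rt}\bxi^t,
\]
while $\cc_{v_i}\cdot\cc_{a_r}=x_i-\xi_i^r$ for all $i$ and $r$. These vectors are therefore pairwise orthogonal if and only if
\begin{equation}\label{eq:quad}
\bxi^0=\cdots=\bxi^s=\xx\qquad\text{and}\qquad\xx'\mathbf{A}_t\xx=0\quad(t=1,\ldots,s).
\end{equation}

For a main coordinate $l$, let $L_l$ be the span of $\cc_l$ over all values of its parameter. The difference $\cc_l-\e_l$ is linear in that parameter and vanishes at coordinate $l$. So $\e_l\in L_l$, and each vector of $L_l$ with positive $l$-th entry is a positive multiple of some $\cc_l$. For an auxiliary coordinate $l$, let $L_l=\mathrm{span}\{\e_k:k\leq l\}$. The resulting generator $\Q$ can be computed in polynomial time.

If $\OO$ satisfies \eqref{eq:O}, its main columns give a solution of \eqref{eq:quad}. If this solution had $\xx=\zero$, then $\OO$ would be upper triangular and orthogonal with positive diagonal, and hence equal to $\I$. So the forms have a common nonzero zero.

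Conversely, take such a zero $\xx$ and scale it to be small. Use the normalized vectors $\cc_l$, with all $\bxi^r=\xx$, as the main columns of $\OO$. Choose the auxiliary columns in order. Column $l$ must be supported on the first $l$ coordinates and be orthogonal to the preceding $l-1$ columns. These linear equations have coefficient matrix near $(\I\ \ \zero)$, so they have a unit solution near $\e_l$. We obtain solutions of \eqref{eq:O} arbitrarily near $\I$. Thus $\Q$ is unidentifiable exactly when the forms have a common nonzero zero, which proves (a).

\subsection*{Proof of part (b)}

Take a sign matrix, delete its zero rows, and let $\boldsymbol\Sigma$ be the block diagonal matrix formed from two copies of it. If every matrix with the original pattern has independent columns, the same is true for $\boldsymbol\Sigma$. Otherwise, some matrix with pattern $\boldsymbol\Sigma$ has a null space of dimension at least two.

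Let $S$ consist of one group $\Gamma_k$ of six nodes for each column $k$ of $\boldsymbol\Sigma$. Label three nodes in each group positive and three negative. A \emph{link} is a pair of oppositely labeled nodes in the same group. Apply the common construction with the following supports.
\begin{itemize}
\item For each link $E$, there is a vector $\bb^E$ with support $E$.
\item For each row $t$ of $\boldsymbol\Sigma$, there is a vector $\bb^t$. Its support contains one node of $\Gamma_k$ with label $\Sigma_{tk}$ for each $k$ with $\Sigma_{tk}\neq0$, and no other nodes.
\end{itemize}
This defines a graph $G$. The positive entries of the vectors are rates on $G$, and so are arbitrary.

\paragraph{Dependent columns.}
Suppose $\mathbf{Y}$ has pattern $\boldsymbol\Sigma$ and a null space of dimension at least two. Give each $\bb^E$ the entries $(1,1)$, and give $\bb^t$ the entries $|Y_{tk}|$. Let $\ff_k$ equal the labels $\pm1$ on $\Gamma_k$ and zero elsewhere. If $\mathbf{Y}\mathbf{z}=\zero$, then $\sum_kz_k\ff_k$ is orthogonal to $\one$ and to every listed vector. A small rotation $\U$ in a plane of such vectors fixes all the listed vectors and satisfies \eqref{eq:probe}. Hence $G$ is not identifiable, and the witness has graph $G$.

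\paragraph{Independent columns.}
Now suppose every matrix with pattern $\boldsymbol\Sigma$ has independent columns. Take any rates on $G$ and any $\U$ satisfying \eqref{eq:probe}. I show that $\U=\I$. The first step is a special case of the reconstruction of a graph from the intersections of its edges \citep{Whitney1932}.

Let $D_E$ be the support of $\bb^E\U$. This vector is nonnegative and has the same sum and norm as $\bb^E$. Its sum exceeds its norm, so $|D_E|\geq2$. By preservation of inner products, $D_E$ meets $D_F$ if and only if $E$ meets $F$. The links can be divided into three perfect matchings of $S$. For each matching, the $n/2$ sets $D_E$ are disjoint, so they have two nodes each and partition $S$.

Each node $j$ therefore lies in exactly three sets $D_E$, and the three corresponding links meet pairwise. The links form a bipartite graph, so these three have a common node $\phi(j)$. The map $\phi$ sends $D_E$ into $E$. If $E$ and $F$ are distinct links containing a node $i$, then any $j\in D_E\cap D_F$ has $\phi(j)=i$. So $\phi$ is onto, and is a permutation of $S$.

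Let $\tilde\U$ be $\U$ with column $j$ moved to position $\phi(j)$, for every $j$. Then $\bb^E\tilde\U$ has support $E$. At each node, the entries of the three link vectors are positive, and their pairwise products are the inner products of those vectors. These products are preserved by $\tilde\U$ and determine the entries. Hence $\bb^E\tilde\U=\bb^E$ for every link.

Let $N$ be the orthogonal complement of the span of the link vectors. A vector of $N$ is determined on $\Gamma_k$ by any one of its entries there, and its nonzero entries have opposite signs at the two ends of each link. So $N$ has a basis $\{\ff_k:k\in J\}$, for some set $J$ of columns, where $\ff_k$ has support $\Gamma_k$ and its signs are the labels. Since $\tilde\U$ is orthogonal and fixes $N^\perp$ pointwise,
\[
\bb^t\tilde\U=\bb^t+\sum_{k\in J}\delta_k\ff_k
\]
for some numbers $\delta_k$. The left side is nonnegative, while $\bb^t$ vanishes at a positive node and at a negative node of every group. So all $\delta_k$ are zero, and $\tilde\U$ fixes every listed vector.

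A vector orthogonal to the whole list has the form $\sum_{k\in J}z_k\ff_k$, where $\sum_{k\in J}(\bb^t\cdot\ff_k)z_k=0$ for all $t$. The matrix $(\bb^t\cdot\ff_k)$ has the sign pattern of the columns $J$ of $\boldsymbol\Sigma$. It extends to a matrix with pattern $\boldsymbol\Sigma$, so its columns are independent and $\mathbf{z}=\zero$. The listed vectors therefore span $\R^S$, and $\tilde\U=\I$. Thus $\U$ is a permutation matrix, and \eqref{eq:max} gives $\U=\I$.

The graph $G$ is identifiable exactly when every matrix with the given sign pattern has independent columns. This proves (b).

\end{document}
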